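# Extremal Dissipative Solutions of the Euler Equations and a Conjecture of DiPerna

Claude

*Autonomous unpublished manuscript*

## 1 - Introduction

Let $\mathcal U$ be the set of dissipative measure-valued solutions of the Euler equations of gas dynamics, with a given initial datum of finite energy. This set is nonempty, convex and compact [1,14], so each of its elements is an average of extreme points. A conjecture of DiPerna [9], in the form stated by Feireisl in [12, Open problem II], reads:

**(C)** *Every extreme point of $\mathcal U$ is a weak solution.*

We disprove this conjecture. For periodic flows in any dimension, it fails for *every* datum such that $\mathcal U$ has more than one element. The typical element of $\mathcal U$, in the sense of Baire, is then an extreme point and is not a weak solution.

Some known results pointed toward (C). Dissipative solutions obeying Dafermos' criterion of maximal dissipation are weak solutions [13]. For incompressible fluids, measure-valued solutions are generated by weak ones [17], and admissible weak solutions have recently been obtained for all data [18]. For compressible fluids, [7,15] exhibit measure-valued solutions which no sequence of weak solutions generates. These examples, however, are averages of weak solutions, and are thus compatible with (C). Data with more than one solution are plentiful: in two dimensions they are dense [6].

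Let $\Omega=(\mathbb R/2\pi\mathbb Z)^d$, $d\ge1$. A state $z=(\rho,m,S)$ consists of density, momentum and total entropy. As usual, the specific entropy $S/\rho$ is required to be bounded below. Subtracting a multiple of $\rho$ from $S$, we let this bound be zero, so that states range in $Q\doteq\{\rho>0,\ S\ge0\}\cup\{0\}$. Given $a>0$ and $\gamma>1$, set
$$p=a\rho^\gamma e^{(\gamma-1)S/\rho},\qquad E=\frac{|m|^2}{2\rho}+\frac p{\gamma-1},\qquad F=\frac{m\otimes m}\rho+p\,\mathbb I,\qquad G=\frac{Sm}\rho ,$$
with value zero at $z=0$. Fix a constant $r$ such that
$$0<r\le\min\Big\{\frac12,\ \frac1{d(\gamma-1)}\Big\}.\tag{1.1}$$
This is the condition $r\operatorname{tr}F\le E$. In the physical range $\gamma\le1+2/d$ it allows the value $r=1/2$ of [12].

Consider a datum $\bar z:\Omega\to Q$ with mass $M=\int\bar\rho\,dx>0$, and a finite number $\mathcal E\ge\int E(\bar z)\,dx$. A function $z(t,x)$, $t\ge0$, belongs to $\mathcal U$ if it has a *representation* $(\nu,R)$. By this we mean a Young measure $\nu_{t,x}$ on $Q$ and a weakly measurable family $R_t$ of positive semidefinite matrix-valued measures on $\Omega$, such that
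$$z=\langle\nu,\mathrm{id}\rangle,\qquad U\doteq\langle\nu,F\rangle+R,\qquad J\doteq\langle\nu,G\rangle$$
satisfy
$$\partial_t\rho+\operatorname{div}m=0,\qquad\partial_tm+\operatorname{div}U=0,\qquad\partial_tS+\operatorname{div}J\ge0\tag{1.2}$$
in distributions with initial datum $\bar z$, and
$$e(t)\doteq\int\langle\nu_{t,x},E\rangle\,dx+r\operatorname{tr}R_t(\Omega)\le\mathcal E\qquad\text{for a.e. }t.\tag{1.3}$$
We call $z$ a *weak solution* if one can take $\nu=\delta_z$, $R=0$. In that case
$$\partial_tm+\operatorname{div}F(z)=0.\tag{1.4}$$
We say that $z_k\to z$ *strongly* if $z_k\to z$ and $E(z_k)\to E(z)$ in $L^1(e^{-t}dt\,dx)$. Taking weakly left continuous versions in time, we define
$$T^*\doteq\inf\Big\{t\ge0\,;\ \int E(z(t))\,dx<\mathcal E\ \text{ for some }z\in\mathcal U\Big\}\in[0,\infty].$$

**Theorem 1.** *On $[0,T^*)$ all elements of $\mathcal U$ coincide with one weak solution. The set $\mathcal U$ is a singleton if and only if $T^*=\infty$.*

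*If $T^*<\infty$, there is a set $\mathcal G\subset\mathcal U$, which is a dense $G_\delta$ for the strong topology, such that every $z\in\mathcal G$ is an extreme point of $\mathcal U$ and violates (1.4) on every open time interval contained in $(T^*,\infty)$.*

*Moreover, the elements of $\mathcal G$ with the following further properties are still strongly dense in $\mathcal U$. For a.e. $t>T^*$, the function $z(t,\cdot)$ is smooth and has positive density. There is a representation in which $R$ is absolutely continuous and, if $r=1/2$, one in which $R=0$.*

The proof, in section 3, adapts the method of Bressan and Crasta [3], which descends from the category argument of Cellina [4]. They switch a velocity on thin time strips, so that trajectories hardly move, and measure the progress toward extremality by the likelihood functional of [2]. We regard $R$ as a control and switch it in the same way. During a short pulse, nearly all the energy not carried by $z$ is spent on a stress located near one point. Almost none is left for fluctuations about $z$, so any family of solutions with average $z$ has small variance during the pulse. Frequent pulses therefore make the likelihood small.

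Section 4 contains:

(i) explicit data with $T^*=0$, and solutions which are not averages of weak solutions;

(ii) Theorem 1 in a cube with impermeable walls, and a counterexample to (C) in every bounded Lipschitz domain;

(iii) the isentropic and incompressible cases.

It closes with an elementary counterexample in the narrower class of bounded Young measures satisfying all entropy inequalities.

## 2 - Preliminaries

Extended by $+\infty$ outside $Q$, the function $E$ is lower semicontinuous, with compact sublevel sets. The functions $p$ and $(m\cdot\xi)^2/\rho$ are nonnegative, convex and lower semicontinuous on $Q$. The same is thus true of $B:F$ for every positive semidefinite matrix $B$ and, by (1.1), of
$$W\doteq E-r\operatorname{tr}F .$$
The formula defining $E$ has positive definite Hessian for $\rho>0$. Hence $E$ is strictly convex on $Q$, and for each compact $K\subset Q\setminus\{0\}$ there is $c_K>0$ with
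$$E(z'|z)\doteq E(z')-E(z)-DE(z)(z'-z)\ge c_K\min\{|z'-z|,|z'-z|^2\}\tag{2.1}$$
for $z\in K$, $z'\in Q$. Since the exponential dominates every power of $S/\rho$, we also have
$$|z|^q+|G(z)|^q\le C(1+E(z)),\qquad|F(z)|\le CE(z),\qquad q\doteq\frac{2\gamma}{\gamma+1}>1.\tag{2.2}$$
On a sublevel set of $E$ one has $|G|\le C\sqrt\rho\,(1+|\log\rho|)$, so $G$ is continuous there.

Let $\|\cdot\|_-$ be the norm of $H^{-d-1}(\Omega)$. The entropy production in (1.2) is a nonnegative measure of mass at most $\sup_t\int S\,dx$. Therefore, uniformly for $z\in\mathcal U$,
$$\|z(t)\|_{L^q}\le C,\qquad\operatorname{Var}\big(z;[0,T]\big)\le C(1+T),\tag{2.3}$$
the variation being computed in $\|\cdot\|_-$. In particular, the left continuous version of $z$, with $z(0)=\bar z$, is well defined, and $\int E(z(t))\,dx\le\mathcal E$ for all $t$. A solution can be stopped at any time $t$ and continued by any solution with datum $z(t)$ and energy bound at most $\mathcal E$.

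Call $\mathcal H$ the Hilbert space with norm $\|z\|^2=\int_0^\infty e^{-t}\|z(t)\|_-^2\,dt$. The next lemma is essentially known [1,14]. We include a proof because the definitions vary slightly among authors.

**Lemma 1.** *The set $\mathcal U$ is nonempty, convex and compact in $\mathcal H$. If $z_k\in\mathcal U$, $z_k\to z$ in $\mathcal H$, and the fluxes $U_k$ of some representations converge to $U$ in distributions, then $z$ has a representation with flux $U$.*

**Proof.** Convexity follows by averaging representations. Given a sequence of representations $(\nu^k,R^k)$, by (1.3) we can pass to a subsequence such that $\nu^k$ converges to a Young measure $\nu$ on $Q$, and $U_k$ converges weakly to a measure $U$. By (2.2), the averages of $\mathrm{id}$ and $G$ converge weakly to those of $\nu$. Hence (1.2) passes to the limit.

The lower semicontinuity of $\xi\cdot F\xi$ gives $R\doteq U-\langle\nu,F\rangle\ge0$. Writing (1.3) as
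$$\int\langle\nu,W\rangle\,dx+r\operatorname{tr}U_t(\Omega)\le\mathcal E,$$
we see that it is also preserved, by the lower semicontinuity of $W$. By (2.3) and Helly's theorem, the barycenters converge in $\mathcal H$.

To prove existence, let $V_n$ be the space of trigonometric vector fields of degree at most $n$. We look for $u(t)\in V_n$, with flow $X$. Let $\rho,S$ be the push-forwards of $\bar\rho,\bar S$ under $X$, put $m=\rho u$, and impose (1.4) and its initial condition against all $\varphi\in V_n$. The equation reads
$$\frac d{dt}\int\bar\rho\,(u\cdot\varphi)(X)=\int\bar\rho\,(u\otimes u:\nabla\varphi)(X)+\int p(\bar z)(\det\nabla X)^{1-\gamma}(\operatorname{div}\varphi)(X).$$
A nonzero element of $V_n$ vanishes only on a null set. By weak compactness, the form $\int\rho|u|^2$ is thus uniformly positive on $V_n$, for densities of mass $M$ in a bounded subset of $L^\gamma$. We obtain a locally Lipschitz O.D.E. for $X\in C^1$ and the moments $\int m\cdot\varphi$.

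This O.D.E. conserves $\int E$. The initial energy is at most $\int E(\bar z)$, because $u(0)$ is an orthogonal projection of $\bar m/\bar\rho$ in $L^2(\bar\rho\,dx)$. Hence $u$ stays bounded and the solution is global. As $n\to\infty$, the previous compactness argument yields an element of $\mathcal U$. Q.E.D.

We need two facts on the strong topology. First, it is completely metrizable. Indeed, $\mathcal U$ is closed in $L^1(e^{-t}dt\,dx)$, and $\mathbf E(z)\doteq\iint e^{-t}E(z)$ is lower semicontinuous there. If $z_k\to z$ in this space, then $(E(z)-E(z_k))_+\to0$ by dominated convergence. Strong convergence thus amounts to $L^1$ convergence together with $\mathbf E(z_k)\to\mathbf E(z)$. This identifies $\mathcal U$ with the graph of a lower semicontinuous function, which is a $G_\delta$ in a complete space.

Second, strong convergence implies
$$F(z_k)\to F(z)\qquad\text{in }L^1(e^{-t}dt\,dx),\tag{2.4}$$
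because $F$ is continuous away from the origin and $|F|\le CE$.

Following [2,3], define the *likelihood* $h(z)\ge0$ of $z\in\mathcal U$ by
$$h^2(z)\doteq\sup_P\int_{\mathcal U}\|z'-z\|^2\,dP(z'),\tag{2.5}$$
where $P$ ranges over the probability measures on $\mathcal U$ with barycenter $z$.

**Lemma 2.** *The function $h$ is upper semicontinuous on $\mathcal U\subset\mathcal H$. If $h(z)=0$, then $z$ is an extreme point.*

**Proof.** If $z_k\to z$, almost optimal measures for $z_k$ have a weakly convergent subsequence. The limit has barycenter $z$, and the variances converge. For the second claim, use measures with two atoms. Q.E.D.

To estimate $h$, fix a smooth vector field $\phi$ and a continuous function $\kappa$ such that
$$\xi\cdot\nabla\phi(x)\,\xi\le\kappa(x)|\xi|^2,\qquad0\le\kappa<1\ \text{ a.e.},\qquad\partial_1\phi_1(0)=1.\tag{2.6}$$
For example, take $\phi(x)=\kappa(x)x$, where $\kappa$ is a radially nonincreasing bump supported near the origin, equal to $1$ only at $x=0$. For $z\in\mathcal U$ and a.e. $t$, set
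$$\Lambda_z(t)\doteq\frac d{dt}\int m\cdot\phi\,dx-\int F(z):\nabla\phi\,dx,\qquad\sigma_z(t)\doteq\mathcal E-\int E(z)\,dx-r\Lambda_z(t).$$
Notice that $\Lambda_z=0$ on any time interval where (1.4) holds.

The function $\Psi(x,z)\doteq E(z)-r\nabla\phi(x):F(z)$ can be written as
$$\Psi=(1-\kappa)E+\kappa W+r(\kappa\mathbb I-\nabla\phi):F,\tag{2.7}$$
and each of the three terms is convex in $z$. By (2.6) and Jensen's inequality, every representation satisfies
$$r\frac d{dt}\int m\cdot\phi=\int\langle\nu,E-\Psi\rangle\,dx+r\int\nabla\phi:dR_t\le e(t)-\int\Psi(x,z)\,dx .$$
Hence
$$\sigma_z(t)=\mathcal E-\int\Psi(x,z)\,dx-r\frac d{dt}\int m\cdot\phi\ \ge\ \mathcal E-e(t)\ \ge\ 0.\tag{2.8}$$
Inequalities of this type define the energy-variational solutions of [11]. We shall exploit the case of near equality.

**Lemma 3.** *There exist a constant $C_0$ and, for each compact $K\subset Q\setminus\{0\}$, a function $\omega_K$ with $\omega_K(0+)=0$, such that the following holds. Let $T^*<s_0<\dots<s_N=T$ be equally spaced with step $\Delta$, let $0<\tau\le\Delta$, and put*
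$$A_j=[s_j,s_j+\tau],\qquad A=\bigcup_{j<N}A_j .$$
*If $z\in\mathcal U$ takes values in $K$ on $A\times\Omega$, and $\sigma_z\le\varepsilon$ a.e. on $A$, then*
$$h^2(z)\le C_0\big[(s_0-T^*)+e^{-T}+(1+T)\Delta+T\omega_K(\varepsilon)\big].\tag{2.9}$$

**Proof.** Let $P$ have barycenter $z$. We integrate the identity in (2.8) over $A_j$, both for $z$ and for $z'\in\mathcal U$, subtract, and average in $z'$. The term containing $\int(m'-m)\cdot\phi$ is affine and continuous in $z'$, so its average is zero. The same is true of $\int_{A_j}\!\int D_z\Psi(x,z)(z'-z)$, since $D_z\Psi(x,z)$ is bounded. Using $\sigma_{z'}\ge0$ and (2.7), we find
$$\int\!\int_{A_j}\!\int(1-\kappa)\,E(z'|z)\,dx\,dt\,dP\le\int_{A_j}\sigma_z\,dt\le\varepsilon\tau.\tag{2.10}$$

For $0<\lambda<1$, (2.1) gives $|z'-z|\le\lambda+(c_K\lambda)^{-1}E(z'|z)$. We use this where $1-\kappa\ge\lambda$, and the $L^q$ bound (2.3) elsewhere. By (2.10),
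$$\frac1\tau\int\!\int_{A_j}\|z'-z\|_{L^1}\,dt\,dP\le\lambda|\Omega|+\frac\varepsilon{c_K\lambda^2}+C\,\big|\{1-\kappa<\lambda\}\big|^{1-1/q}.\tag{2.11}$$
Let $\omega_K(\varepsilon)$ be the infimum of the right hand side over $\lambda$. Then $\omega_K(0+)=0$ by (2.6).

For $t\in[s_j,s_{j+1}]$ we have
$$\|z'(t)-z(t)\|_-\le\frac C\tau\int_{A_j}\|z'-z\|_{L^1}\,ds+\operatorname{Var}\big(z'-z;[s_j,s_{j+1}]\big).$$
Together with (2.3) and (2.11), this yields
$$\int\!\int_{s_0}^T\|z'-z\|_-\,dt\,dP\le CT\omega_K(\varepsilon)+C(1+T)\Delta .$$
For $t<T^*$, the functions $z(t)$, $z'(t)$ and their midpoint all have energy $\mathcal E$. Strict convexity then gives $z'(t)=z(t)$. Since $\|z'(t)-z(t)\|_-$ is uniformly bounded, the intervals $[T^*,s_0]$ and $[T,\infty)$ account for the first two terms in (2.9), and the estimate follows. Q.E.D.

## 3 - Proof of the main theorem

We have just seen that all solutions coincide before $T^*$. For a.e. $t<T^*$, (1.3) forces $R_t=0$ and equality in Jensen's inequality, hence $\nu=\delta_z$. This settles the case $T^*=\infty$. From now on $T^*<\infty$.

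A solution $z\in\mathcal U$, with a given representation, will be called *regular* if for every $s>T^*$ the following hold a.e. on $[s,\infty)\times\Omega$:

(a) $e(t)\le\mathcal E-\delta$ and $\rho\ge c$, for some constants $\delta,c>0$;

(b) $z$, $U$, $J$ and each of their $x$-derivatives are bounded functions.

The next lemma combines the restarting of a solution with lower energy, as in [13], with convex combination and smoothing, as in [5,17].

**Lemma 4.** *Regular solutions are strongly dense in $\mathcal U$.*

**Proof.** Choose times $t_j\to T^*$ and solutions $z^j\in\mathcal U$, $j\ge1$, with $\int E(z^j(t_j))=\mathcal E-\delta_j<\mathcal E$. By Lemma 1 we can restart $z^j$ at $t_j$ with energy bound $\mathcal E-\delta_j$. Given $z\in\mathcal U$, the solutions
$$(1-\theta)z+\theta\sum_j2^{-j}z^j$$
tend to $z$ as $\theta\to0$. The convergence is strong, because $\mathbf E$ is convex and lower semicontinuous. We may thus assume that $z$ has a representation with
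$$e(t)\le\mathcal E-\delta(t),$$
where $\delta(\cdot)\le\mathcal E$ is nondecreasing, zero for $t\le T^*$ and positive for $t>T^*$.

For $\beta>0$, define $\ell$ by $\ell''=\beta e^{-t}\delta(t)$, $\ell(0)=\ell'(0)=0$. Then $\ell>0$ on $(T^*,\infty)$, and
$$0\le\ell'\le\beta\delta(t),\qquad0\le\ell\ell''\le\beta^2\delta(t)^2.\tag{3.1}$$
For $y\in\mathbb R^d$, let $\nu^y_{t,x}$ be the image of $\nu_{t,x-\ell y}$ under the map $(\rho,m,S)\mapsto(\rho,m+\ell'\rho y,S)$. Let $R^y_t$ be the translate of $R_t$ by $\ell y$. The corresponding moments are
$$z^y=(\rho,\ m+\ell'\rho y,\ S),\qquad J^y=J+\ell'Sy,$$
$$U^y=U+\ell'(m\otimes y+y\otimes m)+(\ell')^2\rho\,y\otimes y,$$
with the right hand sides evaluated at $(t,x-\ell y)$. The first and third relations in (1.2) are preserved, while
$$\partial_tm^y+\operatorname{div}U^y=\ell''\rho^y\,y .$$

We average in $y$ with the standard Gaussian density $g$, and call $\tilde z$ the average of $z^y$. An integration by parts gives $\int\rho^y\,y\,g\,dy=-\ell\nabla\tilde\rho$. Hence (1.2) holds for
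$$\tilde\nu=\int\nu^y g\,dy,\qquad\tilde R=\int R^y g\,dy+\ell\ell''\tilde\rho\,\mathbb I\ \ge0 .$$
The energy of this pair is
$$e(t)+dM\big[\tfrac12(\ell')^2+r\ell\ell''\big].$$
By (3.1), it does not exceed $\mathcal E-\delta(t)/2$ if $\beta$ is small.

For $t\ge s>T^*$ we have $\ell(t)\ge\ell(s)>0$, and $\ell'$, $\ell\ell''$ are bounded. Thus $\tilde z,\tilde U,\tilde J$ are sums of convolutions of measures of bounded mass with uniformly smooth periodic kernels. The periodized Gaussian is bounded below, hence so is $\tilde\rho$. This shows that $\tilde z$ is regular.

Finally, $\tilde z\to z$ in $L^1(e^{-t}dt\,dx)$ as $\beta\to0$. Jensen's inequality gives $\mathbf E(\tilde z)\le\mathbf E(z)+C\beta^2$, so the convergence is strong. Q.E.D.

Pulses are inserted into a regular solution by means of the following lemma.

**Lemma 5.** *Let $z$ be regular, let $\eta>0$, and let $I$ be a bounded open interval with $\inf I>T^*$. Then there exist $s_0>T^*$ and, for all small $\theta>0$, regular solutions $z^\theta\ne z$, equal to $z$ for $t\le s_0$, such that:*

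*(i) $h(z^\theta)<\eta$, and $\Lambda_{z^\theta}>0$ a.e. on a subinterval of $I$;*

*(ii) as $\theta\to0$, the difference $z^\theta-z$ and each of its $x$-derivatives tend to zero uniformly, and $U^\theta\to U$ in $L^1(e^{-t}dt\,dx)$. In particular, $z^\theta\to z$ strongly.*

**Remark 1.** The bound (2.9) does not involve the duration $\tau$ of the pulses, whereas their effect on $z$ is $O(\tau)$. This is why (i) and (ii) are compatible.

**Remark 2.** In [3] the likelihood is bounded from above by affine functions. Here that role is played by $\sigma_z$, which is concave in $z$ and nonnegative on the whole of $\mathcal U$. No regularity is needed for the competing solutions $z'$ in (2.5).

**Proof of Lemma 5.** Choose $s_0$ close to $T^*$, then $T$ large, then $\Delta$ small, so that $I$ contains one of the intervals $[s_j,s_{j+1}]$ and
$$C_0\big[(s_0-T^*)+e^{-T}+(1+T)\Delta\big]<\eta^2/2 .$$
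Let $\delta,c$ be the constants in (a) for $s=s_0$, and put
$$K=\Big\{z'\in Q\,;\ \rho'\ge c/2,\ \ |z'|\le1+\|z\|_{L^\infty([s_0,\infty)\times\Omega)}\Big\}.$$
Fix $0<\varepsilon<\delta/3$ with $C_0T\omega_K(3\varepsilon)<\eta^2/2$. By (2.6), there is a smooth radial function $\zeta\ge0$, supported near the origin, with
$$\int\zeta\,dx=1,\qquad\int\zeta\,\partial_1\phi_1\,dx\ge1-\varepsilon/\mathcal E.\tag{3.2}$$
Take $\tau=\theta^2$ and define $A$ as in Lemma 3. In what follows $t>s_0$. Constants may depend on all the above choices, but not on $\theta$ or $t$.

Set $D(t)=\mathcal E-\int E(z(t))\,dx$, so that $\delta\le D(t)\le\mathcal E$. Define
$$(\hat\nu,\hat R)\doteq\begin{cases}\Big(\delta_z,\ \ r^{-1}\big(D(t)-\varepsilon\big)\,\zeta\ \mathbf e_1\otimes\mathbf e_1\Big)&\text{if }t\in A,\\[4pt](\nu,R)&\text{if }t\notin A.\end{cases}\tag{3.3}$$
This pair has barycenter $z$ and energy at most $\mathcal E-\varepsilon$. Its fluxes $\hat U,\hat J$, and each of their $x$-derivatives, are bounded uniformly in $\theta$.

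We first correct the barycenter, in order to restore (1.2). Let $\chi(t)$ be smooth, equal to $1$ for $t\le T$ and to $0$ for $t\ge T+1$. Put
$$V=\chi(t)\int_{s_0}^t(t-s)(\hat U-U)\,ds,\qquad B=\partial_t^2V-(\hat U-U),$$
$$w=\Big(\operatorname{div}\operatorname{div}V,\ \ -\operatorname{div}\partial_tV,\ \ -\int_{s_0}^t\operatorname{div}(\hat J-J)\,ds\Big).$$
Then $z+w$ satisfies (1.2) with fluxes $\hat U+B$ and $\hat J$. The integrands vanish outside $A$, which has measure $N\theta^2$. Hence $w$, $B$ and each of their $x$-derivatives are $O(\theta^2)$.

Next, we construct a Young measure with the required moments. Set
$$y=(\rho_y,m_y,S_y)\doteq z+\frac w\theta+(0,0,1).$$
For small $\theta$, the function $y$ is bounded, with $\rho_y\ge c/2$ and $S_y\ge1/2$. Define
$$y^+=\Big(\rho_y,\ \frac{\rho_y\hat J}{S_y},\ 2S_y\Big),\qquad y^-=2y-y^+,\qquad\mu=\tfrac12\big(\delta_{y^+}+\delta_{y^-}\big).$$
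Since $G(y^+)=2\hat J$ and $G(y^-)=0$, the measure $\mu$ has barycenter $y$ and entropy flux $\hat J$. Its atoms lie in a fixed compact subset of $Q\setminus\{0\}$. Thus $\langle\mu,E\rangle\le L$ and $\langle\mu,F\rangle\le L\mathbb I$ for some constant $L$. Now let
$$\nu^\theta=(1-\theta)\hat\nu+\theta\mu,\qquad R^\theta=\hat R+B+\theta\big[\langle\hat\nu,F\rangle-\langle\mu,F\rangle+(L+1)\mathbb I\big].$$
As $B=O(\theta^2)$, we have $R^\theta\ge0$ for small $\theta$. The moments of this pair are
$$z^\theta=z+w+(0,0,\theta),\qquad U^\theta=\hat U+B+\theta(L+1)\mathbb I,\qquad J^\theta=\hat J.\tag{3.4}$$

For $t\le s_0$ we keep the original representation. The only jump created at $s_0$ is an increase of $S$, so (1.2) holds for all times. For $t>s_0$ the energy is at most $\mathcal E-\varepsilon+O(\theta)\le\mathcal E-\varepsilon/2$. Therefore $z^\theta$ is a regular solution, and (ii) follows from (3.4).

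It remains to check (i). For $t\in A$, (3.3) and (3.4) give $U^\theta-F(z^\theta)=\hat R+O(\theta)$. By (3.2),
$$r\Lambda_{z^\theta}(t)\ge\big(D(t)-\varepsilon\big)\big(1-\varepsilon/\mathcal E\big)-O(\theta)\ge D(t)-2\varepsilon-O(\theta).$$
Moreover, $\mathcal E-\int E(z^\theta)=D(t)+O(\theta)$. For small $\theta$ we conclude that $\Lambda_{z^\theta}>0$ and $\sigma_{z^\theta}\le3\varepsilon$ a.e. on $A$, where $z^\theta$ takes values in $K$. Lemma 3 gives $h(z^\theta)<\eta$.

Finally, (2.8) shows that $\sigma_z\ge\delta>3\varepsilon$ on $A$. Hence $z^\theta\ne z$. Q.E.D.

Lemmas 4 and 5 show, in particular, that $\mathcal U$ is not a singleton. Let $I_1,I_2,\dots$ be the bounded open intervals with rational endpoints larger than $T^*$, and define
$$\mathcal O_k\doteq\big\{z\in\mathcal U\,;\ h(z)<1/k,\ \ \Lambda_z\text{ is not a.e. zero on }I_k\big\},\qquad\mathcal G\doteq\bigcap_k\mathcal O_k .$$
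Strong convergence implies convergence in $\mathcal H$ and, by (2.4), convergence of $\Lambda_z$ in distributions. By Lemma 2, each $\mathcal O_k$ is thus strongly open. Every $z\in\mathcal G$ has $h(z)=0$, so it is an extreme point. It also violates (1.4) on each $I_k$.

To prove density, fix a complete metric for the strong topology and a nonempty open set $\mathcal N_0\subset\mathcal U$. By Lemma 4, it contains a regular solution $z_0$. By induction, Lemma 5 provides regular solutions $z_k\in\mathcal N_{k-1}\cap\mathcal O_k$ with
$$\|z_k-z_{k-1}\|_{L^\infty_tC^k_x}+\|U_k-U_{k-1}\|_{L^1(e^{-t}dt\,dx)}\le2^{-k},\qquad\rho_k\ge(1-2^{-k})\rho_{k-1}.\tag{3.5}$$
At each step, $\mathcal N_k$ is chosen as an open ball about $z_k$, of radius at most $2^{-k}$, whose closure lies in $\mathcal N_{k-1}\cap\mathcal O_k$.

The sequence converges strongly to some $z\in\mathcal G\cap\mathcal N_0$. By (3.5), for a.e. $t>T^*$ the function $z(t,\cdot)$ is smooth and has positive density. The fluxes $U_k$ converge to a locally integrable function $U$. By Lemma 1, $z$ has a representation in which $R=U-\langle\nu,F\rangle$ is absolutely continuous.

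Assume now $r=1/2$. For $t>T^*$, let $(\rho',m',S')$ be a random state with law $\nu_{t,x}$. Let $\xi$ be an independent centered Gaussian vector with covariance $R(t,x)/\rho(t,x)$. Replace $\nu_{t,x}$ by the law of $(\rho',m'+\rho'\xi,S')$. This leaves $z$ and $J$ unchanged, adds $R$ to $\langle\nu,F\rangle$, and adds $\frac12\operatorname{tr}R$ to $\langle\nu,E\rangle$. The new Young measure therefore represents $z$ with $R=0$. Q.E.D.

## 4 - Applications

The condition $T^*<\infty$ does not require an initial excess of energy. Take
$$\bar\rho=1,\qquad\bar m=-u_0\operatorname{sign}(\sin x_1)\,\mathbf e_1,\qquad\bar S=0,\qquad\mathcal E=\int E(\bar z)\,dx,\tag{4.1}$$
with $u_0>0$ small. For a short time, the isentropic equations with this datum are solved by two shocks issuing from $x_1=0$ and two rarefactions issuing from $x_1=\pi$. Setting $S=0$ and continuing by Lemma 1, we obtain an element of $\mathcal U$. Its shocks dissipate $\int E$ from the start, so $T^*=0$.

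Since $h=0$ on $\mathcal G$, the only probability measure on $\mathcal U$ with barycenter $z\in\mathcal G$ is $\delta_z$. This gives:

**Corollary 1.** *If $\mathcal U$ is not a singleton, and in particular for the data (4.1), a strongly residual set of dissipative solutions cannot be written as averages of weak solutions in $\mathcal U$.*

We turn to a bounded Lipschitz domain $\Omega$ with impermeable boundary, the setting of [12]. Here $R_t$ is a measure on $\overline\Omega$. The relations (1.2) are tested with functions of class $C^1$ up to the boundary, and vector test functions must be tangent to $\partial\Omega$.

**Corollary 2.** *Theorem 1 holds in the cube $(0,\pi)^d$. In every bounded Lipschitz domain, (C) fails for some bounded datum with constant density and entropy, and with $\mathcal E=\int E(\bar z)\,dx$.*

**Proof.** Let $\Gamma$ be the group generated by the coordinate reflections of the torus. The $\Gamma$-average of a periodic vector field is tangent to the walls of the cube. Hence a solution in the cube extends by reflection to a $\Gamma$-invariant periodic solution, with energy bound $2^d\mathcal E$.

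Conversely, an invariant periodic solution has an invariant representation, obtained by averaging over $\Gamma$. Restrict it to the closed cube, dividing $R_t$ at each point by the order of the stabilizer of that point. A test function on the cube has a Lipschitz extension by reflection. The gradients of its radial mollifications converge boundedly, at each point, to the average of its gradient under the stabilizer. By the invariance of $R_t$, the restriction satisfies (1.2) in the cube.

The constructions in Lemmas 1, 4 and 5 preserve $\Gamma$-invariance. The proof of Theorem 1 thus applies to the set of invariant solutions, proving the first claim. The data (4.1) are invariant, so after a rescaling the second claim follows for $d=1$.

Let now $d\ge2$ and $0\in\Omega$. De Lellis and Székelyhidi [8, Section 5] construct a vector field $v$, weakly continuous in time with values in $L^2$, and a symmetric traceless matrix field $u$, with the following properties. Both are bounded and supported in $[-T_0,T_0]\times\overline\Omega$, for some $T_0>0$. On $\mathbb R\times\mathbb R^d$ they satisfy
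$$\operatorname{div}v=0,\qquad\partial_tv+\operatorname{div}u=0,\qquad v\otimes v-u\le\tfrac2d\,\mathbb I,$$
and $|v(0,x)|^2=2$ a.e. in $\Omega$. Put $z=(1,v,0)$, $\nu=\delta_z$, and
$$R=u+\tfrac2d\mathbb I-v\otimes v\quad\text{for }t\le T_0,\qquad R=0\quad\text{for }t>T_0.$$
Since $\frac12|v|^2+r(2-|v|^2)\le1$, this is a dissipative solution with $\mathcal E=\int E(z(0))$. After $T_0$ it is a constant state at rest, with energy $\mathcal E-|\Omega|$.

The compactness part of Lemma 1 is unchanged. Replace $T^*$ by $T_0$, and restrict the time integral in (2.5) to $t>T_0$. Then $h$ is still upper semicontinuous, and Lemma 3 holds. Take $\phi$ and $\zeta$ supported in a fixed closed ball inside $\Omega$. By (3.4), Lemma 5 preserves the following property: outside this ball, for $t>T_0$, the functions $z,U$ depend only on $t$, with $m=J=0$ and $U$ a multiple of $\mathbb I$. The boundary conditions are therefore respected at each step.

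The iteration (3.5) now yields $z\in\mathcal U$ which violates (1.4) after $T_0$, and whose restricted likelihood is zero. By Choquet's theorem, $z$ is the barycenter of a probability measure carried by the extreme points of $\mathcal U$. Almost all of these coincide with $z$ after $T_0$, and hence are not weak solutions. Q.E.D.

We do not claim the density statement of Theorem 1 in a general domain, since Lemma 4 uses translations.

Two other systems fit the same scheme on the torus. For the *isentropic* equations, states are restricted to $S=0$. For the *incompressible* equations, with $d\ge2$, one takes $\rho=1$, $E=|m|^2/2$, $F=m\otimes m$, $r=1/2$, drops $S$, and tests the momentum equation with divergence free fields.

**Corollary 3.** *Theorem 1 holds for the isentropic and for the incompressible Euler equations.*

**Proof.** The constructions in Lemmas 1 and 4 preserve the condition $S=0$. In Lemma 5 there is no entropy flux to match, so we take $y=z+w/\theta$ and $\mu=\delta_y$. This proves the isentropic case.

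In the incompressible case, existence is classical [10], and the proofs of compactness and of Lemma 4 are the same. Condition (2.6) holds for the divergence free field
$$\phi=(\sin x_1\cos x_2,\ -\cos x_1\sin x_2,\ 0,\dots,0),\qquad\kappa=|\cos x_1\cos x_2|.$$
In Lemma 5, let $w$ be the Leray projection of $-\operatorname{div}\partial_tV$. It is again $O(\theta^2)$ with each of its $x$-derivatives. We conclude by taking $y=z+w/\theta$ and $\mu=\delta_y$. Q.E.D.

The conjecture can also be posed for the Young measures themselves, in the original class of [9]. There the supports are bounded, no concentration term is present, and all balance laws are local. For scalar equations, DiPerna proved that such entropy solutions with Dirac data remain Dirac masses. We close with a direct counterexample for the genuinely nonlinear system
$$\rho_t+(\rho u)_x=0,\qquad(\rho u)_t+\big(\rho u^2+\rho^3/3\big)_x=0,\qquad x\in\mathbb R.\tag{4.2}$$
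It uses the rigidity of two incompatible states, as in [7], and the kinetic form of the entropies [16].

Let $\mathcal M$ be the convex set of Young measure solutions of (4.2), each supported in a compact subset of $\{\rho>0\}$, which have the Dirac datum $(\rho,u)=(12,-13\operatorname{sign}x)$ and satisfy the entropy inequality for every $C^2$ convex entropy on $\{\rho>0\}$.

**Proposition 1.** *In the variables $(\rho,u)$, the Young measure*
$$\nu_{t,x}=\begin{cases}\delta_{(12,\,-13\operatorname{sign}x)}&\text{if }|x|>13t,\\[2pt]\frac12\delta_{(23,0)}+\frac12\delta_{(25,0)}&\text{if }|x|<13t\end{cases}$$
*is an extreme point of $\mathcal M$. Its barycenter is not a weak solution.*

**Proof.** The Riemann invariants $\alpha=u-\rho$, $\beta=u+\rho$ are also the characteristic speeds. Hence every entropy has the form $H_2(\beta)-H_1(\alpha)$. Convexity in $(\rho,\rho u)$ means
$$H_1''(\alpha)\le\frac{H_2'(\beta)-H_1'(\alpha)}{\beta-\alpha}\le H_2''(\beta)\qquad\text{for }\alpha<\beta .$$
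Letting $\beta\to\alpha$ gives $H_1'=H_2'\doteq\psi$, and then $\psi$ is convex. Up to constants, the entropy and its flux are $\int_\alpha^\beta\psi\,d\xi$ and $\int_\alpha^\beta\xi\psi\,d\xi$.

By symmetry, it suffices to examine the line $x=-13t$. The entropy inequality there reads $\int g\psi\,d\xi\le0$, where
$$g(\xi)=(\xi+13)\Big[\tfrac12\chi_{[-23,23]}+\tfrac12\chi_{[-25,25]}-\chi_{[1,25]}\Big](\xi).$$
The two conservation laws read $\int g=\int\xi g=0$. They hold because
$$12\cdot26=24\cdot13,\qquad12\cdot13\cdot26+\frac{12^3}3=4632=\frac{23^3+25^3}6 .$$
We may therefore subtract from $\psi$ its affine interpolant at $-13$ and $1$. Then $\psi\le0\le g$ on $(-13,1)$, and $g\le0\le\psi$ a.e. elsewhere. This proves $\nu\in\mathcal M$.

If $\nu$ is the midpoint of $\nu^1,\nu^2\in\mathcal M$, then
$$\nu^1=\nu+\vartheta(t,x)\big(\delta_{(25,0)}-\delta_{(23,0)}\big),$$
with $\vartheta$ bounded and zero for $|x|>13t$. The momentum equation gives $\partial_x\vartheta=0$, hence $\vartheta=0$. Thus $\nu$ is extreme.

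Finally, the pressure of the barycenter in the middle region is $24^3/3=4608\ne4632$. The barycenter therefore violates the Rankine–Hugoniot conditions. Q.E.D.
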